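# The algebra generated by the somewhere-to-below shuffles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg and Lafrenière proved that the somewhere-to-below shuffles $t_1,\dots,t_n$ of the symmetric group algebra are simultaneously triangularizable. We determine exactly which triangular algebra they generate, both in the group algebra in characteristic $0$ and in semisimple Hecke algebras with $q\neq0$. We construct its primitive idempotents and a basis indexed by an explicit class of permutations, which gives its dimension and its Cartan matrix. For $n\ge3$, its radical has nilpotency index exactly $\lfloor (n-2)^2/4\rfloor+2$. We also prove the conjectured triangularization in the Hecke algebra over every commutative ring and for every $q$. We finish by strengthening the known sufficient condition for diagonalizability, and by showing that the random-to-below shuffle of $21$ cards is not diagonalizable.

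## 1. Introduction

Many shuffling operators have eigenvalues given by simple formulas. A classical example is the top-to-random shuffle [Pha91, DFP92], whose Hecke algebra analogue was studied by Lusztig [Lus03]. Grinberg and Lafrenière [GL24] placed it in a family $t_1,\dots,t_n$, where the *somewhere-to-below shuffle* $t_\ell$ reinserts the $\ell$-th card at a random position weakly below its own. These operators do not commute. The main theorem of [GL24] says that they are nevertheless simultaneously triangularizable, with joint eigenvalues indexed by lacunar sets.

That theorem embeds the algebra generated by the shuffles in an algebra of triangular matrices, but does not identify the image. Its dimension, the nilpotency index of its radical and its representation theory are asked for in [GL24, Question 16.11]. Grinberg [Gri23] bounded the length of nonzero products of commutators $[t_i,t_j]$ with $j$ fixed, and computed the dimensions
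$$1,\ 2,\ 4,\ 9,\ 23,\ 66,\ 212,\ 761\qquad(n=1,\dots,8)$$
over $\mathbb Q$. Later he found the eigenvalues on each Specht module [Gri25]. To our knowledge, neither the dimension nor the nilpotency index was known for general $n$.

Our main result, Theorem 3.2, gives a basis of this algebra for all $n$. Theorem 3.3 then determines its radical. One consequence is that the filtration of Fibonacci length in [GL24] can be replaced by one of quadratic length, if the shuffles are allowed to act diagonally on the layers instead of by scalars. We find the shortest possible length exactly.

We work in the Hecke algebra throughout. Theorem 3.1 proves [GL24, Conjecture 16.13] by a $q$-version of the filtration method of that paper. (A Hecke algebra generalization of most results of [GL24] is announced as forthcoming in [Gri25].) The basis theorem requires a semisimplicity hypothesis, which we have not been able to remove; see Section 10.

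We end with diagonalizability. Theorem 3.5 weakens the hypothesis of [GL24, Theorem 12.3], and answers in the negative the question on the random-to-below shuffle raised in [GL24, Example 12.6].

## 2. The algebraic setup

### 2.1. Basic notations

Let $\mathbf k$ be a commutative ring and let $q\in\mathbf k$. We write $(a,b]=\{a+1,\dots,b\}$, $[b]=(0,b]$ and $[b]_q=1+q+\dots+q^{b-1}$. Permutations are composed as functions, and $s_i=(i,i+1)$.

The Hecke algebra $H=H_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+1)=0$. It has the standard basis $(T_w)_{w\in S_n}$. For $q=1$, it is $\mathbf k[S_n]$. We use the standard facts on parabolic subalgebras and on shortest coset and double coset representatives; see [Mat99].

Let $H_{(a,b]}$ be the subalgebra generated by the $T_i$ with $a<i<b$, and let $\nabla_{(a,b]}$ be the sum of its standard basis. The subscript $(0,b]$ is always abbreviated to $b$. Subalgebras on disjoint intervals commute. Shifting indices identifies $H_{(a,n]}$ with $H_{n-a}$, so every statement below has shifted versions, which we use freely.

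Let $\chi:H\to\mathbf k$ be the character $T_i\mapsto q$. Then $h\nabla_b=\nabla_bh=\chi(h)\nabla_b$ for $h\in H_b$. A product of submodules of $H$ means the span of the products of their elements.

### 2.2. Some elements of $H$

The somewhere-to-below shuffles are $t_\ell=\sum_{j=\ell}^nT_\ell T_{\ell+1}\cdots T_{j-1}$. It is convenient to number positions from the bottom of the deck. Set
$$\sigma_{i,k}=T_iT_{i+1}\cdots T_{k-1},\qquad E_k^{(a)}=\sum_{i=a+1}^k\sigma_{i,k},\qquad E_k=E_k^{(0)},$$
where $\sigma_{k,k}=1$. The antiautomorphism $T_i\mapsto T_{n-i}$ sends $t_\ell$ to $E_{n+1-\ell}$. We therefore state all results for the $E_k$.

Let $\mathcal T^{(a)}$ be the subalgebra generated by $E^{(a)}_{a+1},\dots,E^{(a)}_n$. Our object of study is $\mathcal T=\mathcal T^{(0)}$.

For $1\le b<k$, we have
$$E_k=E_k^{(b)}+E_b\sigma_{b,k},\qquad \sigma_{b,k}=E_k^{(b-1)}-E_k^{(b)}. \tag{1}$$
Moreover, $\chi(E_k)=[k]_q$, and the coset decompositions of $S_b$ give
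$$\nabla_b=E_b\nabla_{b-1}=\nabla_{b-1}\sum_{j=1}^bT_{b-1}T_{b-2}\cdots T_j. \tag{2}$$

### 2.3. Types

A *type on $(a,n]$* is a possibly empty sequence $P=(p_1,\dots,p_m)$ with $p_m\le n$ and $p_i-p_{i-1}\ge2$ for all $i$, where $p_0=a$. Its *blocks* are the intervals $(p_{i-1},p_i]$, and its *tail* is $(p_m,n]$. We write $P'=(p_2,\dots,p_m)$, which is a type on $(p_1,n]$. Unless stated otherwise, $a=0$.

Let $f_P(k)$ be the largest of $p_0,\dots,p_m$ that is $\le k$. Types correspond to the lacunar subsets $I=\{n+1-p_1,\dots,n+1-p_m\}$ of $[n-1]$. The number $m_{I,\ell}$ of [GL24] equals $k-f_P(k)$ for $k=n+1-\ell$.

The *type of a permutation* $w$ is found greedily: $p_i$ is the smallest $p\ge p_{i-1}+2$ with $w(p-1)>w(p)$, for as long as such a $p$ exists. Thus each block of $w$ is an increasing run followed by one smaller entry, and the tail of $w$ is increasing.

## 3. The algebra of the shuffles

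We begin with the result that needs no hypothesis.

**Theorem 3.1.** *For every $\mathbf k$ and $q$, there is a basis of $H$ in which left multiplication by each $E_k$ is upper-triangular. The joint diagonal entries are the tuples $([k-f_P(k)]_q)_{k\in[n]}$, where the type $P$ contributes*
$$\frac{n!}{(n-p_m)!}\prod_{i=1}^m\frac{p_i-p_{i-1}-1}{(p_i-p_{i-1})!}$$
*entries. Equivalently, the right multiplications by the $t_\ell$ are simultaneously triangularizable, with diagonal entries $[m_{I,\ell}]_q$.*

To describe $\mathcal T$ itself, we make the following assumption.

> **(S)** The ring $\mathbf k$ is a field, $q\ne0$, and $[b]_q\ne0$ for all $b\in[n]$.

For $q=1$, this means that the characteristic is $0$ or exceeds $n$. Under (S), define the idempotents
$$e_{(a,b]}=\frac{\nabla_{(a,b]}}{\chi(\nabla_{(a,b]})},\qquad \varepsilon_{(a,b]}=e_{(a,b-1]}-e_{(a,b]}\quad(b\ge a+2),$$
$$\varepsilon_P=\varepsilon_{(p_0,p_1]}\,\varepsilon_{(p_1,p_2]}\cdots\varepsilon_{(p_{m-1},p_m]}\,e_{(p_m,n]}.$$
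(The element $\varepsilon_b$ is one of Young's seminormal idempotents of shape $(b-1,1)$.)

Let $w\in S_n$. Let $P=(p_1,\dots,p_m)$ be the type of $w^{-1}$, and let $Q=(r_1,\dots,r_l)$ be the type of $w$. We set
$$\beta_w=\varepsilon_PT_w\varepsilon_Q,$$
and we call $w$ *admissible* if
$$l\ge m\qquad\text{and}\qquad w([r_i])\subseteq[p_i]\ \text{ for all }i\le m. \tag{3}$$

**Theorem 3.2.** *Assume (S).*

**(a)** *The elements $\beta_w$ with $w\in S_n$ form a basis of $H$.*

**(b)** *The elements $\beta_w$ with $w$ admissible form a basis of $\mathcal T$. In particular, $\dim\mathcal T$ is the number of admissible permutations in $S_n$.*

**(c)** *The $\varepsilon_P$ form a complete set of primitive orthogonal idempotents of $\mathcal T$. The Cartan invariant $\dim\varepsilon_P\mathcal T\varepsilon_Q$ is the number of admissible $w$ of type $Q$ whose inverse has type $P$.*

**Example.** For $n=3$, the admissible permutations are $123$, $132$, $213$, $312$. For $n=4$, they are
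$$1234,\ 1243,\ 1423,\ 4123,\ 1324,\ 3124,\ 3142,\ 2134,\ 2143.$$
This agrees with the dimensions $4$ and $9$ found in [Gri23].

**Theorem 3.3.** *Assume (S) and $n\ge3$, and let $\nu=\lfloor(n-2)^2/4\rfloor+2$. The Jacobson radical of $\mathcal T$ is $\mathfrak J=\bigoplus_{P\ne Q}\varepsilon_P\mathcal T\varepsilon_Q$, and*
$$\mathfrak J^{\nu}=0,\qquad \mathfrak J^{\nu-1}\ne0.$$

The simple $\mathcal T$-modules are thus one-dimensional. Since $H$ is a faithful $\mathcal T$-module, $\nu$ is the shortest length of an invariant filtration of $H$ on whose layers the shuffles are simultaneously diagonalizable. The vanishing half of the theorem needs no hypothesis:

**Corollary 3.4.** *For every $\mathbf k$ and $q$, and $n\geq 3$, the ideal of $\mathcal T$ generated by the commutators $[E_i,E_j]$ has vanishing $\nu$-th power.*

Call two distinct types $P,Q$ *linked* if some admissible $w$ has type $Q$ and an inverse of type $P$.

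**Theorem 3.5.** **(a)** *Assume (S). Let $t=\sum_k\lambda_kE_k$ with $\lambda_k\in\mathbf k$, and let $g_P=\sum_k\lambda_k[k-f_P(k)]_q$. If $g_P\ne g_Q$ whenever $P,Q$ are linked, then $t$ acts diagonalizably on every $H$-module.*

**(b)** *For $q=1$, $\mathbf k=\mathbb C$ and $n=21$, right multiplication by the random-to-below shuffle $\frac1n\sum_\ell\frac{t_\ell}{n+1-\ell}$ is not diagonalizable.*

## 4. Triangularizing the shuffles

*Proof of Theorem 3.1.* We use induction on $n$. By (2), the right ideals $R_b=\nabla_bH$ form a chain
$$H=R_1\supseteq R_2\supseteq\dots\supseteq R_n=\mathbf k\nabla_n.$$
On $R_n$, the element $E_k$ acts as $[k]_q$. This accounts for the empty type.

Let $2\le b\le n$. For $k>b$, both $E_k^{(b)}$ and $\sigma_{b,k}$ commute with $\nabla_{b-1}$. Hence (1) and (2) give
$$E_k\nabla_{b-1}=\begin{cases}[k]_q\nabla_{b-1},&k<b;\\ \nabla_b,&k=b;\\ \nabla_{b-1}E_k^{(b)}+\nabla_b\sigma_{b,k},&k>b.\end{cases}$$
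So the chain is stable under left multiplication by $E_k$. On $R_{b-1}/R_b$, this element acts as $[k]_q$, as $0$, or as $E_k^{(b)}$, respectively.

The algebra $H$ is a free left $H_b\otimes H_{(b,n]}$-module of rank $\binom nb$. The $\mathbf k$-module $\nabla_{b-1}H_b$ has the basis $(\nabla_{b-1}T_{b-1}\cdots T_j)_{j\in[b]}$, whose sum is $\nabla_b$. Therefore $R_{b-1}/R_b$ is a free left $H_{(b,n]}$-module of rank $(b-1)\binom nb$.

The induction hypothesis now triangularizes the action on $R_{b-1}/R_b$. It produces the types with $p_1=b$, with the claimed multiplicities. Lifting the bases of the layers gives the required basis of $H$. ∎

## 5. The idempotents $\varepsilon_P$

We assume (S) in Sections 5 to 8, except in the proof of Corollary 3.4.

Since $e_ae_b=e_be_a=e_b$ for $a\le b$, the idempotents $\varepsilon_2,\dots,\varepsilon_n,e_n$ are orthogonal and sum to $1$. As $\varepsilon_P=\varepsilon_{p_1}\varepsilon_{P'}$, induction shows that the $\varepsilon_P$ are also orthogonal and sum to $1$. Note that $\varepsilon_bh=h\varepsilon_b=\chi(h)\varepsilon_b$ for $h\in H_{b-1}$.

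The next lemma lets us shuffle beyond a block without leaving $\mathcal T$.

**Lemma 5.1.** *For $2\le b\le n$, we have $\varepsilon_b\mathcal T^{(b)}\subseteq\mathcal T$. Each $\varepsilon_P$ lies in $\mathcal T$ and satisfies $\varepsilon_PE_k\varepsilon_P=[k-f_P(k)]_q\,\varepsilon_P$.*

*Proof.* By (2), we have $\nabla_b=E_bE_{b-1}\cdots E_1$. So $e_b$ and $\varepsilon_b$ lie in $\mathcal T$. Also, $\varepsilon_bE_be_{b-1}=[b]_q\varepsilon_be_b=0$.

Let $k>b$. Since $\varepsilon_b=e_{b-1}\varepsilon_b$, and $\sigma_{b,k}$ commutes with $e_{b-1}$, we obtain $\varepsilon_bE_b\sigma_{b,k}\varepsilon_b=0$. Thus (1) yields
$$\varepsilon_bE_k\varepsilon_b=\varepsilon_bE_k^{(b)}.$$
The idempotent $\varepsilon_b$ commutes with $\mathcal T^{(b)}$. Multiplying such identities therefore proves the first claim.

We also have $\varepsilon_bE_k\varepsilon_b=[k]_q\varepsilon_b$ for $k<b$, and $\varepsilon_bE_b\varepsilon_b=0$. The remaining claims follow by induction on the number of blocks. ∎

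**Lemma 5.2.** *For $2\le b\le n$, we have $\varepsilon_bH_b\varepsilon_b=\mathbf k\varepsilon_b$, and*
$$\varepsilon_bH_b\varepsilon_{r-1}=\varepsilon_bH_b\,\varepsilon_rE_r\varepsilon_{r-1}\qquad\text{for }3\le r\le b.$$

*Proof.* The elements $u_j=\varepsilon_bT_{b-1}\cdots T_j$, for $j\in[b]$, span $\varepsilon_bH_b$. Their sum is $0$ by (2).

Let $2\le r\le b$. For $j>r$, the idempotent $\varepsilon_r$ commutes with $T_{b-1}\cdots T_j$, so $u_j\varepsilon_r=0$. For $j<r$, we have $u_j\varepsilon_r=q^{r-1-j}u_{r-1}\varepsilon_r$. Summing over $j$ gives $u_r\varepsilon_r+[r-1]_qu_{r-1}\varepsilon_r=0$. Hence
$$\varepsilon_bH_b\varepsilon_r=\mathbf k\,u_r\varepsilon_r.$$
The case $r=b$ is the first claim.

Now let $r\ge3$. We have $u_r=u_re_{r-1}=u_r\varepsilon_r+u_re_r$ and $e_rT_{r-1}\varepsilon_{r-1}=0$. Therefore
$$u_{r-1}\varepsilon_{r-1}=u_r\varepsilon_rT_{r-1}\varepsilon_{r-1}.$$
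Finally, $E_r=1+E_{r-1}T_{r-1}$ gives $\varepsilon_rE_r\varepsilon_{r-1}=[r-1]_q\,\varepsilon_rT_{r-1}\varepsilon_{r-1}$. ∎

## 6. The invariant spaces $X_P$

### 6.1. Definition

Let $C_{(a,b]}$ be the kernel of $\chi$ on $H_{(a,b]}$. As a left ideal, it is generated by the $T_{r-1}-q$ with $a+2\le r\le b$. It is also generated by the $\varepsilon_{(a,r]}$ in the same range, since these sum to $1-e_{(a,b]}$.

For a type $P$ on $(a,n]$ and $0\le c\le a$, define $X_P^{(c)}\subseteq H_{(c,n]}$ recursively by
$$X_\varnothing^{(c)}=H_{(c,n]},\qquad X_P^{(c)}=\sum_{r=c+2}^{p_1}H_{(c,p_1]}\,C_{(c,r]}\,X_{P'}^{(r)}. \tag{4}$$
We write $X_P=X_P^{(0)}$.

For $q=1$, we can view permutations as words. Then $X_P$ is spanned by the multilinear expressions
$$v_1[a_1,b_1]\,v_2[a_2,b_2]\cdots v_m[a_m,b_m]\,v,$$
where $a_i$, $b_i$ and the letters of the word $v_i$ belong to $[p_i]$. This picture is only for orientation. It is inspired by Specht's use of products of commutators in the free algebra [Spe50]; see [Gri15] for their relation to the random-to-top operator.

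The following properties come directly from (4).

- We have $X_P^{(c)}\subseteq X_P^{(c-1)}$ for $c\geq1$, and $\varepsilon_P\in X_P^{(a)}$.
- The space $X_{P'}^{(r)}$ is a left $H_{(r,p_1]}$-module, and it commutes with $H_r$.
- Replacing $C_{(c,r]}$ in (4) by $T_{r-1}-q$, or by $\varepsilon_{(c,r]}$, does not change the sum. This follows from the first property, applied to $P'$.

### 6.2. The shuffles preserve $X_P$

**Proposition 6.1.** *We have $X_P^{(c)}\mathcal T^{(c)}\subseteq X_P^{(c)}$.*

*Proof.* We use induction on the number of blocks; the empty type is clear. After a shift, $c=0$. We must show that $(T_{r-1}-q)\xi E_k\in X_P$ whenever $2\le r\le p_1$ and $\xi\in X_{P'}^{(r)}$.

If $k\le r$, then $E_k$ commutes with $\xi$, and $(T_{r-1}-q)E_k\in C_r$, so we are done. If $k>r$, then (1) gives
$$(T_{r-1}-q)\xi E_k=(T_{r-1}-q)\cdot\xi E_k^{(r)}+(T_{r-1}-q)E_r\cdot\xi\sigma_{r,k}.$$
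The first addend lies in $X_P$ by the induction hypothesis. The second vanishes for $r=2$.

For $r\ge3$, write $E_r=1+T_{r-1}+E_{r-2}T_{r-2}T_{r-1}$. The quadratic and braid relations yield
$$(T_{r-1}-q)E_r=E_{r-2}T_{r-2}T_{r-1}(T_{r-2}-q).$$
Moreover, $\xi\sigma_{r,k}=\xi E_k^{(r-1)}-\xi E_k^{(r)}$ lies in $X_{P'}^{(r-1)}$ by the induction hypothesis. So the second addend lies in $X_P$ too. ∎

### 6.3. The shuffles generate $\varepsilon_PX_P$

The following proposition is the heart of the paper. We need part (a), but the induction requires part (b) as well.

**Proposition 6.2.** *Let $P$ be a type on $(a,n]$. Then:*

**(a)** $\varepsilon_PX_P^{(a)}=\varepsilon_P\mathcal T^{(a)}$.

**(b)** $\varepsilon_PX_P^{(c-1)}=\varepsilon_PX_P^{(c)}\,\mathcal T^{(c-1)}$ *for* $1\le c\le a$.

*Proof.* The inclusions $\supseteq$ follow from Proposition 6.1. We prove the inclusions $\subseteq$ together, by induction on the number of blocks.

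Suppose that $P$ is empty. Then both sides of (a) equal $\mathbf k\,e_{(a,n]}$. Part (b) follows from (1) and the decomposition $H_{(c-1,n]}=\sum_{k=c}^nH_{(c,n]}\sigma_{c,k}$.

Now let $P$ be nonempty. Set $b=p_1$, and set $\Psi_r=\varepsilon_{P'}X_{P'}^{(r)}$ for $r\le b$. The space $\Psi_r$ is a left $H_{(r,b]}$-module that commutes with $H_r$. The induction hypothesis says that
$$\Psi_b=\varepsilon_{P'}\mathcal T^{(b)},\qquad \Psi_{r-1}=\Psi_r\mathcal T^{(r-1)}. \tag{5}$$
Define
$$\Theta_c=\varepsilon_{P'}X_P^{(c)}=\sum_{r=c+2}^bH_{(c,b]}C_{(c,r]}\Psi_r=\sum_{r=c+2}^bH_{(c,b]}\varepsilon_{(c,r]}\Psi_r.$$
Thus $\varepsilon_PX_P^{(c)}=\varepsilon_{(a,b]}\Theta_c$.

**(a)** After a shift, $a=0$. We show that $\varepsilon_bH_b\varepsilon_r\Psi_r\subseteq\varepsilon_P\mathcal T$, by descending induction on $r$.

For $r=b$, this space is $\varepsilon_P\cdot\varepsilon_b\mathcal T^{(b)}$, and Lemma 5.1 applies. For $3\le r\le b$, Lemma 5.2 and (5) give
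$$\varepsilon_bH_b\varepsilon_{r-1}\Psi_{r-1}=(\varepsilon_bH_b\varepsilon_r\Psi_r)\cdot E_r\,\varepsilon_{r-1}\mathcal T^{(r-1)}.$$
The last factor lies in $\mathcal T$ by Lemma 5.1. This proves (a).

**(b)** After a shift, $c=1$. Let $U=\Theta_1\mathcal T$. This is a left $H_{(1,b]}$-module and a right $\mathcal T$-module.

Since $\varepsilon_{(a,b]}$ is an idempotent in $C_{(1,b]}$, it suffices to prove $C_{(1,b]}\Theta_0\subseteq U$. As $H_b=\sum_{j=1}^bH_{(1,b]}\sigma_{1,j}$, our goal becomes
$$C_{(1,b]}\,\sigma_{1,j}\,\varepsilon_r\Psi_r\subseteq U\qquad\text{for }1\le j\le b\text{ and }2\le r\le b. \tag{6}$$

Proposition 6.1 and (1) show that $\Theta_1\sigma_{1,j}\subseteq U$ for every $j$. In particular, $C_{(1,b]}\sigma_{1,j}\Psi_b\subseteq U$ for $j\le b$. Multiplying on the right by $\varepsilon_b\in\mathcal T$ proves (6) for $r=b$. From now on, let $r<b$.

> *Claim 1:* We have $C_{(1,r+1]}\,\sigma_{1,j}\,\varepsilon_r\Psi_r\subseteq U$ for $j\le r+1$.

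[*Proof:* We have $C_{(1,r+1]}\Psi_{r+1}\subseteq\Theta_1$, and $\sigma_{1,j}$ commutes with $\Psi_{r+1}$. So $C_{(1,r+1]}\sigma_{1,j}\Psi_{r+1}\subseteq U$. Multiply on the right by $\varepsilon_r\mathcal T^{(r)}\subseteq\mathcal T$, and use (5).]

*Case 1: $j>r$.* Write $\sigma_{1,j}=\sigma_{1,r+1}\sigma_{r+1,j}$. The second factor commutes with $\varepsilon_r$ and is absorbed by $\Psi_r$. So we may assume that $j=r+1$.

We have $\sigma_{1,r+1}T_i=T_{i+1}\sigma_{1,r+1}$ for $i<r$. Hence
$$\sigma_{1,r+1}\varepsilon_r=\varepsilon_{(1,r+1]}\,\sigma_{1,r+1}\varepsilon_r.$$
Since $\varepsilon_{(1,r+1]}\in C_{(1,r+1]}$, Claim 1 gives $\sigma_{1,r+1}\varepsilon_r\Psi_r\subseteq U$. This implies (6).

*Case 2: $j\le r$.* Consider the left ideal
$$L=\{h\in H_{(1,b]}\mid h\,\sigma_{1,j}\varepsilon_r\Psi_r\subseteq U\}.$$
By Claim 1, it contains $T_i-q$ for $2\le i\le r$. It is stable under right multiplication by $T_i$ for $r<i<b$, because such a $T_i$ commutes with $\sigma_{1,j}\varepsilon_r$ and is absorbed by $\Psi_r$.

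Suppose that $T_i-q\in L$, where $r\le i\le b-2$. Then $L$ contains
$$q(T_i-q)T_{i+1}+(T_i-q)T_{i+1}(T_i-q)=(T_i-q)T_{i+1}T_i=T_{i+1}T_i(T_{i+1}-q).$$
The generators are invertible, so $T_{i+1}-q\in L$. By induction, $L$ contains all generators of $C_{(1,b]}$. This proves (6), and thus (b). ∎

Since the $\varepsilon_P$ lie in $\mathcal T$ and sum to $1$, we conclude that
$$\mathcal T=\bigoplus_P\varepsilon_PX_P. \tag{7}$$
In particular, $\mathcal T$ is exactly the set of all $h\in H$ such that $X_Ph\subseteq X_P$ for every $P$. Indeed, such an $h$ satisfies $\varepsilon_Ph\in\varepsilon_PX_P$ for every $P$.

## 7. The basis of $\mathcal T$

For types $P=(p_1,\dots,p_m)$ and $Q=(r_1,\dots,r_l)$, let $\Omega_{PQ}$ be the set of all $w\in S_n$ that satisfy (3), whatever their own types may be. It is empty if $l<m$. Let $Y_{PQ}$ be the span of the $T_w$ with $w\in\Omega_{PQ}$.

**Lemma 7.1.** *We have $\varepsilon_P\mathcal T\varepsilon_Q=\varepsilon_PY_{PQ}\varepsilon_Q$.*

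*Proof.* Use the $\varepsilon$-version of (4), and multiply on the right by $\varepsilon_Q$. By orthogonality, only the addend with $r=r_1$ can survive. Iterating, we find that $X_P\varepsilon_Q=0$ unless $l\ge m$ and $r_i\le p_i$ for all $i\le m$. If these conditions fail, then $\Omega_{PQ}$ is empty as well. If they hold, then
$$X_P\varepsilon_Q=H_{(0,p_1]}H_{(r_1,p_2]}\cdots H_{(r_{m-1},p_m]}H_{(r_m,n]}\,\varepsilon_Q.$$

We claim that this product of subalgebras equals $Y_{PQ}$; the lemma then follows from (7). The claim is clear for $m=0$. For $m>0$, induction shows that the product of all factors but the first is spanned by the $T_v$ with $v\in\Omega_{PQ}$ fixing $[r_1]$ pointwise.

The set $\Omega_{PQ}$ is stable under left multiplication by $S_{p_1}$, so the whole product lies in $Y_{PQ}$. Conversely, write $w\in\Omega_{PQ}$ as $uv$, where $u$ agrees with $w$ on $[r_1]$ and increases on $(r_1,n]$. Then $u\in S_{p_1}$, the permutation $v\in\Omega_{PQ}$ fixes $[r_1]$ pointwise, and $T_w=T_uT_v$. ∎

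Let $W_P\subseteq S_n$ be the stabilizer of all the blocks of $P$.

**Lemma 7.2.** *Let $\Omega\subseteq S_n$ satisfy $W_P\,\Omega\,W_Q=\Omega$. Then the span of the $\varepsilon_PT_w\varepsilon_Q$ with $w\in\Omega$ is already spanned by those for which $w^{-1}$ has type $P$ and $w$ has type $Q$.*

*Proof.* Let $J$ be the set of all $j\in[n-1]$ such that neither $j$ nor $j+1$ occurs in $P$. Define $K$ likewise for $Q$. A permutation has type $Q$ if and only if it has no descent in $K$ and has a descent at each $r_i-1$. The analogous statement holds for $P$ and $J$.

Let $S_J,S_K$ be the corresponding parabolic subgroups, and let $e_J,e_K$ be their idempotents for the character $\chi$. Then $\varepsilon_Pe_J=\varepsilon_P$ and $e_K\varepsilon_Q=\varepsilon_Q$.

For $D\subseteq S_n$, put $T_D=\sum_{v\in D}T_v$. If $D=S_JwS_K$, then $e_JT_we_K$ is a multiple of $T_D$, because an element on which the $T_j$ act by $q$ has constant coefficients on the corresponding cosets. The multiple is nonzero, as we see by applying $\chi$. Thus $\varepsilon_PT_w\varepsilon_Q$ is a nonzero scalar times $\varepsilon_PT_D\varepsilon_Q$. So it suffices to consider those $w$ that are shortest in their double cosets. These are the $w$ with no descent in $K$ whose inverses have no descent in $J$.

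Suppose that such a $w$ does not have type $Q$. Then it has an ascent at some $j=r_i-1$. It is therefore the unique shortest element of $D'=S_JwS_{K\cup\{j\}}\subseteq\Omega$.

We have $T_{D'}=T_{D'}e_{(r_{i-1},r_i]}$, so $T_{D'}\varepsilon_Q=0$. Split $D'$ into $(S_J,S_K)$-double cosets. This expresses $\varepsilon_PT_w\varepsilon_Q$ through the elements $\varepsilon_PT_v\varepsilon_Q$ with $v\in\Omega$ longer than $w$. The same argument works on the left if $w^{-1}$ does not have type $P$. Descending induction on the length finishes the proof. ∎

*Proof of Theorem 3.2.* Apply Lemma 7.2 to $\Omega=S_n$. It shows that the $n!$ elements $\beta_w$ span $H=\bigoplus_{P,Q}\varepsilon_PH\varepsilon_Q$. This proves (a).

Next, apply it to $\Omega=\Omega_{PQ}$. By Lemma 7.1, the admissible $\beta_w$ in $\varepsilon_PH\varepsilon_Q$ span $\varepsilon_P\mathcal T\varepsilon_Q$. They are linearly independent by (a). This proves (b) and the formula in (c).

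Finally, $\Omega_{PP}=W_P$. Lemmas 7.1 and 5.2 thus give $\varepsilon_P\mathcal T\varepsilon_P=\mathbf k\varepsilon_P\neq0$, so $\varepsilon_P$ is primitive. ∎

## 8. The radical

Define the *weight* of a type by $\omega(P)=\sum_{i=1}^m(n-p_i)$.

### 8.1. The upper bound

**Lemma 8.1.** *Let $P\ne Q$ be types with $\varepsilon_P\mathcal T\varepsilon_Q\ne0$, and let $Q$ have $l$ blocks. Then*
$$l-1\le\omega(P)<\omega(Q)\le l(n-l-1).$$

*Proof.* By Theorem 3.2, there is an admissible $w$ of type $Q$ whose inverse has type $P$. We have $w\neq\mathrm{id}$, so $P$ is nonempty.

By (3), $r_i\le p_i$ for $i\le m$. Suppose that all of these are equalities. Then $w$ preserves $(p_m,n]$, on which $w^{-1}$ increases. So $w$ is the identity there, and $Q=P$, a contradiction. Hence $\omega(P)<\omega(Q)$.

The values $1,\dots,p_1-1$ appear in increasing order in $w$. Since $w(r_i-1)>w(r_i)$, each of the $l$ distinct values $w(r_i-1)$ is therefore at least $p_1$. This gives $l-1\le n-p_1\le\omega(P)$.

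The last inequality follows from $r_i\ge2i$. ∎

Recall that $\varepsilon_P\mathcal T\varepsilon_P=\mathbf k\varepsilon_P$. Lemma 8.1 now shows that $\mathfrak J$ is a nilpotent ideal, and that $\mathcal T/\mathfrak J$ is a product of copies of $\mathbf k$. So $\mathfrak J$ is the radical.

If $\mathfrak J^L\ne0$ with $L\ge1$, then $\varepsilon_P\mathfrak J^L\varepsilon_Q\ne0$ for some $P,Q$. Each factor raises the weight. Thus
$$L\le\omega(Q)-\omega(P)\le l(n-l-2)+1\le\nu-1.$$
This proves $\mathfrak J^\nu=0$.

*Proof of Corollary 3.4.* Consider a product of $\nu$ elements of the form $u[E_i,E_j]v$, where $u,v$ are monomials in the $E_k$. Over $\mathbb Q(q)$, with $q$ an indeterminate, each factor lies in $\mathfrak J$, so the product vanishes. It therefore vanishes over $\mathbb Z[q]$, and hence under every specialization. ∎

### 8.2. The lower bound

We shall exhibit a product of $\nu-1$ radical elements that acts nontrivially on a module.

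Let $H$ act from the right on the span of the words of length $n$ in two letters $x,y$. Here $T_i$ acts on positions $i,i+1$ by the standard rule [Jim86]
$$xx\mapsto q\,xx,\qquad yy\mapsto q\,yy,\qquad xy\mapsto yx,\qquad yx\mapsto q\,xy+(q-1)yx.$$

For $z\in\{x,y\}$, let $V_b(z)$ be the span of the words of length $b$ with exactly one letter different from $z$. The space $V_b(z)e_b$ is spanned by the sum of these words, and $V_b(z)e_{b-1}$ is two-dimensional. So $V_b(z)\varepsilon_b$ is spanned by a single vector $h_b(z)$. We may take $h_2(x)=h_2(y)=d:=q\,xy-yx$.

Write $\sim$ for equality up to a nonzero scalar.

**Lemma 8.2.** *For $z\in\{x,y\}$, $b\ge3$ and $a\ge1$, we have*
$$h_b(z)\,T_{b-1}\varepsilon_{b-1}\sim h_{b-1}(z)\,z,\qquad (zd)\,\varepsilon_3\sim h_3(z),\qquad (xy^a)\,\varepsilon_{a+1}\sim h_{a+1}(y).$$

*Proof.* Each left hand side lies in the line spanned by the right hand side. So we only need to show that it is nonzero.

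Let $v=h_b(z)$. The vector $vT_{b-1}$ is fixed by $e_{b-2}$. If $\varepsilon_{b-1}$ killed it, then $T_{b-2}$ would act on it by $q$, as it does on $v$. The braid relation would then give $q^2vT_{b-1}=qvT_{b-1}^2$, and thus $vT_{b-1}=qv$. This would imply $v=ve_b=0$, which is absurd.

Next, $(zd)e_3=0$. On the other hand, $(zd)e_2\ne0$, because $zd$ contains a word beginning with $zz$, whose coefficient $e_2$ preserves.

Finally, every word in $(xy^a)e_a$ ends in $y$. But $xy^a$ generates $V_{a+1}(y)$, so $(xy^a)e_{a+1}$ is a nonzero multiple of the sum of all its words, including $y^ax$. ∎

Consider vectors of the form $h_{b_1}(z_1)\cdots h_{b_m}(z_m)z^a$. Such a vector is fixed by $\varepsilon_P$, where $P$ has block lengths $b_1,\dots,b_m$. For $b\ge3$, consider three moves:

1. Replace adjacent factors $h_b(z)\,d$ by $h_{b-1}(z)\,h_3(z)$.
2. Replace the final factors $h_b(z)\,z^a$ by $h_{b-1}(z)\,z^{a+1}$, where $a\ge0$.
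3. Replace the final factors $h_b(x)\,y^a$ by $h_{b-1}(x)\,h_{a+1}(y)$, where $a\ge1$.

Suppose that a move shortens the $i$-th block and changes the type from $P$ to $Q$. By Lemma 8.2, it is realized, up to a nonzero scalar, by $\varepsilon_PT_{p_i-1}\varepsilon_Q$. This element lies in $\mathfrak J$ by Lemma 7.1, since $s_{p_i-1}\in\Omega_{PQ}$. Each move raises the weight by exactly $1$.

Put $l=\lfloor(n-1)/2\rfloor$, and start from $h_{n-l+1}(x)\,y^{l-1}$. For $j=1,\dots,l-1$, we can pass from
$$h_{n-l+2-j}(x)\,d^{j-1}y^{l-j}\qquad\text{to}\qquad h_{n-l+1-j}(x)\,d^{j}y^{l-j-1}.$$
To do so, push one $x$ through the factors $d$ by move 1, apply move 3, and shrink the new block to length $2$ by move 2.

We arrive at $h_{n-2l+2}(x)\,d^{l-1}$. Moves 1 and 2 turn this vector into $d^lx^{n-2l}$.

The weight has risen from $l-1$ to $l(n-l-1)$. So we have made $l(n-l-2)+1=\nu-1$ moves, and the result is nonzero. Hence $\mathfrak J^{\nu-1}\ne0$, and Theorem 3.3 is proved. ∎

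## 9. Diagonalizability

### 9.1. A sufficient condition

*Proof of Theorem 3.5 (a).* Let $D=\sum_Pg_P\varepsilon_P$. By Lemma 5.1, $t-D\in\mathfrak J$.

Suppose that a conjugate of $t$ has the form $D+N$, with $N\in\mathfrak J^j$ and $j\ge1$. Put
$$A=\sum_{P,Q\text{ linked}}\frac{\varepsilon_PN\varepsilon_Q}{g_P-g_Q}\in\mathfrak J^j.$$
Then $DA-AD=N$. Therefore $(1+A)(D+N)(1+A)^{-1}\equiv D$ modulo $\mathfrak J^{j+1}$. Since $\mathfrak J$ is nilpotent, $t$ is conjugate to $D$. ∎

For example, [GL24, Example 12.6] exhibits two equal eigenvalues of the random-to-below shuffle for $n=12$. They belong to the types $(3,5,7,12)$ and $(2,5,7)$. By (3), these are not linked in either order, so that coincidence is harmless.

### 9.2. The random-to-below shuffle

*Proof of Theorem 3.5 (b).* It suffices to find a module on which $Z=\sum_{k=1}^{21}E_k/k$ is not diagonalizable. The eigenvalues are rational, so we may work over $\mathbb Q$.

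We use words in $x,y$. At $q=1$, the element $E_k$ sends a word to the sum of the $k$ words obtained by moving one of its first $k$ letters to position $k$.

**The module.** Set $c_2=xy-yx$ and $c_{b+1}=xc_b-c_bx$. The derivation that deletes an $x$ kills each $c_b$, and so does the one that deletes a $y$. Hence
$$(c_bu)E_k=c_b\,(uE_{k-b})\qquad\text{for }k\ge b,$$
where $E_0=0$. Direct expansion gives
$$c_3E_2=2c_3+3c_2x,\qquad c_4E_2=2c_4-4c_2x^2,\qquad c_4E_3=3c_4+8c_3x+4c_2x^2.$$
For $u_j=x^{j-2}c_2x^{s-j}$, of fixed length $s\ge k$, it also gives
$$u_jE_k=\begin{cases}(k-j)u_j+(j-2)u_{j-1},&j\le k;\\ ku_j+(j-2)u_{j-1},&j=k+1;\\ ku_j,&j>k+1.\end{cases}$$

For $a\in\{6,7,8\}$ and $a+2\le p\le21$, define
$$v_{a,p}=c_2\,c_2\,c_{a-4}\,x^{p-a-2}\,c_2\,x^{21-p}.$$
These vectors are linearly independent, since their lexicographically first words are distinct. Set
$$\Lambda_p=\sum_{k=p}^{21}\frac1k,\qquad \gamma_{a,p}=2\Lambda_2+2\Lambda_4+(a-4)\Lambda_a+(p-a)\Lambda_p.$$
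The formulas above show that
$$v_{a,p}Z=(21-\gamma_{a,p})v_{a,p}+(p-a-2)\Lambda_{p-1}v_{a,p-1}+\begin{cases}0,&a=6;\\ \frac12v_{6,p},&a=7;\\ \frac87v_{7,p}-\frac2{21}v_{6,p},&a=8.\end{cases}$$
The identity $2\left(\frac16+\frac17\right)=\frac{13}{21}$ gives $\gamma_{6,8}=\gamma_{8,21}$. Call this number $\gamma$.

**The eigenvector equations.** Suppose that $Z$ is diagonalizable on the span of the $v_{a,p}$. Then some eigenvector $\sum z_{a,p}v_{a,p}$ has $z_{8,21}=1$, and its eigenvalue must be $21-\gamma$. With out-of-range coordinates set to $0$, we obtain
$$(\gamma_{a,p}-\gamma)z_{a,p}=(p-a-1)\Lambda_pz_{a,p+1}+\begin{cases}\frac12z_{7,p}-\frac2{21}z_{8,p},&a=6;\\ \frac87z_{8,p},&a=7;\\ 0,&a=8.\end{cases} \tag{8}$$
For $(a,p)=(6,8)$, this forces $z_{6,9}=0$. We shall contradict this by computing modulo $19$.

Let $R$ be the ring of rationals with denominator prime to $19$. We have $19\Lambda_p\equiv1$ for $p\le19$, while $\Lambda_{20},\Lambda_{21}\in R$. Moreover,
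$$19(\gamma_{a,p}-\gamma)\equiv\begin{cases}p-8,&p\le19;\\ a-8,&p\ge20.\end{cases}$$

*The row $a=8$.* For $p=20$, equation (8) reads $\frac{58}{105}z_{8,20}=11\cdot\frac{41}{420}$. So $z_{8,20}=11h$, where $h=41/232$ is a unit of $R$. For $10\le p\le19$, it gives $(p-8)z_{8,p}\equiv(p-9)z_{8,p+1}$. Hence
$$z_{8,p}\equiv(p-9)h\qquad\text{for }10\le p\le20.$$

*The rows $a=7$ and $a=6$.* For $p\ge9$, the number $19(\gamma_{a,p}-\gamma)$ is a unit of $R$. Multiply (8) by $19$ and use descending induction on $p$. This shows first that $z_{7,p}\in19R$, and then that $z_{6,p}=19\zeta_p$ with $\zeta_p\in R$.

For $a=6$, equation (8) now gives $\zeta_{20}\equiv11h/21$ and
$$(p-8)\zeta_p\equiv(p-7)\zeta_{p+1}-\tfrac2{21}z_{8,p}\qquad\text{for }9\le p\le19.$$
These congruences telescope to
$$\zeta_9\equiv12\cdot\frac{11h}{21}-\frac{2h}{21}(1+2+\dots+10)=\frac{22h}{21}\not\equiv0.$$
Thus $z_{6,9}\ne0$, a contradiction. ∎

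## 10. Further remarks and questions

### 10.1. Indecomposable modules

Under (S), Theorem 3.2 describes the simple $\mathcal T$-modules and the indecomposable projective modules $\varepsilon_P\mathcal T$. A classification of all indecomposable modules should not be expected.

Indeed, let $n\ge6$, $P=(3,n)$ and $Q=(2,n-1)$. The permutations
$$(3,1,2,4,\dots,n-3,n,n-2,n-1),$$
$$(3,1,4,\dots,n-2,n,2,n-1),\qquad(3,1,4,\dots,n-2,n,n-1,2)$$
are admissible, have type $Q$, and have inverses of type $P$. (The run $4,\dots,n-3$ is empty for $n=6$.) So $(\varepsilon_P+\varepsilon_Q)\mathcal T(\varepsilon_P+\varepsilon_Q)$ is the path algebra of a quiver with two vertices and at least three parallel arrows. This quiver is wild, and induction embeds its module category fully faithfully in that of $\mathcal T$.

### 10.2. Open questions

Theorem 3.1 and Corollary 3.4 hold over every commutative ring, but our proof of Theorem 3.2 uses (S) in an essential way. Over an arbitrary field, specialization from $\mathbb Q(q)$ shows only that $\dim\mathcal T$ is at most the number of admissible permutations.

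**Question 10.1.** Does equality hold over every field, for every $q\ne0$?

Theorem 3.5 (a) is a sufficient condition only, so the request for a necessary and sufficient one in [GL24, Question 12.8] remains open. We also do not know whether $21$ is the smallest counterexample in part (b).

**Question 10.2.** Does the random-to-below shuffle fail to be diagonalizable for all sufficiently large $n$?

## References

[DFP92] P. Diaconis, J. A. Fill, J. Pitman, *Analysis of top to random shuffles*, Combin. Probab. Comput. 1 (1992), 135–155.

[GL24] D. Grinberg, N. Lafrenière, *The one-sided cycle shuffles in the symmetric group algebra*, Algebraic Combinatorics 7 (2024). We use the numbering of arXiv:2212.06274.

[Gri15] D. Grinberg, *The signed random-to-top operator on tensor space*, arXiv:1505.01201.

[Gri23] D. Grinberg, *Commutator nilpotency for somewhere-to-below shuffles*, arXiv:2309.05340.

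[Gri25] D. Grinberg, *The representation theory of somewhere-to-below shuffles*, arXiv:2508.00752, version of April 2026.

[Jim86] M. Jimbo, *A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang–Baxter equation*, Lett. Math. Phys. 11 (1986), 247–252.

[Lus03] G. Lusztig, *A $q$-analogue of an identity of N. Wallach*, preprint, 2003.

[Mat99] A. Mathas, *Iwahori–Hecke algebras and Schur algebras of the symmetric group*, American Mathematical Society, 1999.

[Pha91] R. M. Phatarfod, *On the matrix occurring in a linear search problem*, J. Appl. Probab. 28 (1991), 336–346.

[Spe50] W. Specht, *Gesetze in Ringen. I*, Math. Z. 52 (1950), 557–589.
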